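\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{bm}
\usepackage{amsmath}
\allowdisplaybreaks[3]
\def\Mpl{M_{\rm Pl}}
\def\Pwn{P_{\rm wn}}
\def\krms{k_{\rm rms}}

\title{Peaky Production of Dark Photon Dark Matter\\[0.3ex] down to the Structure-Formation Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine how light the dark photon dark matter can be when it is produced during inflation by a decreasing gauge kinetic function. We construct a model whose only scalar is the inflaton and obtain its dark photon spectrum in closed form. Starting from the vacuum, it gives the observed abundance for masses down to $(1$--$3)\times10^{-18}\,{\rm eV}$, about five orders of magnitude below the reach of the spectator mechanism, for any inflationary Hubble scale from $10^{3}$ to $10^{13}\,{\rm GeV}$. The constraints from isocurvature, white noise, free streaming, backreaction and spectral distortions are satisfied. A sharp inequality shows that no other kinetic function can lower the mass by more than a factor of $2.4$. We also show that the two previous ways of reaching small masses with this coupling, a light spectator field and a vector condensate with a curvaton, generate an isocurvature perturbation larger than the curvature perturbation and are therefore excluded. For masses near $10^{-15}\,{\rm eV}$, the model sources gravitational waves in the pulsar timing band.
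}

\begin{document}
\maketitle

\section{Introduction}

A massive dark photon is a simple candidate for the dark matter (DM), and it is searched for over many decades of its mass $m$ (see ref.~\cite{Caputo} for a review). Small-scale structure limits this range from below. The heating of stars in ultra-faint dwarf galaxies disfavors wave DM lighter than about $10^{-19}\,$eV, whatever its origin~\cite{Dalal}. Amin and Mirbabayi~\cite{Amin} found a bound of the same order for any field whose energy is carried by modes of finite momentum: small momenta give too much white noise in the density, and large momenta give too much free streaming. It is natural to ask whether inflation can produce the dark photon DM down to this limit.

Inflationary fluctuations of a minimally coupled vector require $m\gtrsim10^{-5}\,$eV~\cite{Graham}. Lighter dark photons can be produced from an oscillating scalar~\cite{Agrawal,Dror,Co,Adshead} or from an axion-$SU(2)$ system~\cite{Fujita}. A vector mass that changes rapidly during high-scale inflation gives the right abundance even at $m\sim10^{-21}\,$eV~\cite{LaRosa,Khan}, but such values lie far below the bound of ref.~\cite{Amin}, which applies to that mechanism.

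We are concerned with a kinetic coupling $I^2F'F'$, first introduced for magnetogenesis~\cite{Ratra}. If $I$ depends on the inflaton and falls as a power of the scale factor, long-wavelength dark photons are produced efficiently~\cite{Nakayama19,NNW}. The resulting condensate conflicts with the limits on isocurvature and statistical anisotropy from the cosmic microwave background (CMB)~\cite{Nakayama20}, and an isotropic version with several vectors fails as well~\cite{Chen}. Two remedies have been proposed. Nakai, Namba and Obata~\cite{NNO} let $I$ depend on a rolling spectator field, so that the spectrum peaks on scales shorter than those of the CMB. They found $m\gtrsim10^{-13}\,$eV, with a preference for high-scale inflation. Kitajima and Nakayama~\cite{Kitajima} kept the condensate, added a curvaton, and found $m\gtrsim10^{-21}\,$eV.

In this paper we take the idea of a peaked spectrum from ref.~\cite{NNO} and find the smallest mass that the kinetic coupling allows, up to a factor of about two. There are three results.
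\begin{enumerate}
\item A solvable model in which $I$ depends only on the inflaton reaches $m\simeq(1$--$3)\times10^{-18}\,$eV. This mass does not depend on the scale of inflation.
\item A sharp form of the bound of ref.~\cite{Amin} shows that no spectrum produced from the vacuum by such a coupling does better by more than a factor of $2.4$.
\item Both earlier remedies contain a DM isocurvature perturbation $\mathcal S$ that was not taken into account. A light spectator gives $\mathcal P_{\mathcal S}>4\mathcal P_\zeta$, where $\zeta$ is the curvature perturbation, and the condensate with a curvaton gives $\mathcal S=-4\zeta$. In particular, a condensate offers no way around the bound.
\end{enumerate}

Section~\ref{sec:model} defines the model and solves the mode equation, and section~\ref{sec:spectrum} gives the spectrum. Section~\ref{sec:DM} treats the abundance, the constraints and the lowest mass. Tensor modes are discussed in section~\ref{sec:GW}, and we conclude in section~\ref{sec:conclusion}. Two appendices contain the longer calculations. We set $a=1$ today and use $1\,{\rm Mpc}^{-1}=6.39\times10^{-30}\,$eV.

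\section{A single-clock model}
\label{sec:model}

We consider Einstein gravity with the matter Lagrangian
\begin{equation}
\mathcal L=-\frac12\partial_\mu\phi\,\partial^\mu\phi-U(\phi)-\frac{I(\phi)^2}{4}F'_{\mu\nu}F'^{\mu\nu}-\frac12m^2A'_\mu A'^\mu\ .
\label{eq:action}
\end{equation}
The inflaton $\phi$ generates the observed curvature perturbation, $\mathcal P_\zeta=2.1\times10^{-9}$. As in ref.~\cite{NNO}, the mass is constant, the dark photon does not couple to the Standard Model, and its initial state is the Bunch-Davies vacuum.

\subsection{Background dynamics}

Let $N=\ln a$ and $\epsilon=-\dot H/H^2$. A subscript $e$ marks the end of inflation, $\epsilon=1$, and $k_e\equiv a_eH_e$. We assume that, after the CMB scales leave the horizon,
\begin{equation}
\frac{d\epsilon}{dN}\ge0\ ,\qquad \epsilon\ge\left(\frac{a}{a_e}\right)^2\ ,\qquad H\le2H_e\ .
\label{eq:assume}
\end{equation}
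These conditions can be met for every $H_e$ between $10^3$ and $10^{13}\,$GeV. An example is
\begin{equation}
\epsilon(N)=\epsilon_c\,e^{(1-n_s)(N-N_c)}+e^{2(N-N_0)}\ ,\qquad
\frac{d\phi}{dN}=\sqrt{2\epsilon}\,\Mpl\ ,\qquad U=(3-\epsilon)\Mpl^2H^2\ ,
\end{equation}
where the last two relations define the potential. Here $N_c$ is the time when the pivot scale exits, $n_s=0.965$, $N_0\simeq N_e$, and $\epsilon_c$ is fixed by $\mathcal P_\zeta=H^2/(8\pi^2\epsilon_c\Mpl^2)$. In the stated range $\epsilon_c\lesssim3\times10^{-4}$, the second term is negligible on CMB scales, and $H/H_e=\exp\int\epsilon\,dN<1.8$. We assume instantaneous reheating into the Standard Model, as in ref.~\cite{NNO}. Then
\begin{equation}
k_e\simeq1.4\times10^{16}\,{\rm Mpc}^{-1}\left(H_e/{\rm GeV}\right)^{1/2}\ .
\label{eq:ke}
\end{equation}

Let $u\equiv\tau_e-\tau$ be the conformal time left until the end of inflation. From now on a prime denotes $d/du$. Since $\phi$ is monotonic during inflation, specifying $I(u)$ specifies $I(\phi)$. We choose
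\begin{equation}
I^2=1+\frac{u^2}{u^2+u_2^2}\,I_2^2\ ,\qquad I_2=\frac{I_1}{r(u)}\ ,\qquad I_1=I_0\tanh^3(\kappa u)\ ,
\label{eq:profile}
\end{equation}
and $I=1$ for all field values beyond $\phi_e$. The function $r$ is
\begin{equation}
r=-\frac{Y'}{bY}\ ,\qquad
Y=(2\cosh\kappa u)^{-\beta}\,{}_2F_1\!\left(\frac\beta2,\frac{\beta-5}{2};1+\beta;\frac1{\cosh^{2}\kappa u}\right)\ ,\qquad b\equiv\beta\kappa\ ,
\label{eq:r}
\end{equation}
and we fix $\beta=100$. This form is chosen to keep the mode equation solvable. We show below that $r>0$, that $r\to1$ for $z\equiv bu\gg1$, and that
\begin{equation}
I_2\simeq\frac{5I_0\kappa^2u^2}{\beta}\left[1+\frac{z^2(1+z)}{5(z^2+3z+3)}\right]\qquad(\kappa u\ll1)\ .
\label{eq:I2}
\end{equation}
For $u\ll u_2\ll1/b$ it follows that $I^2\simeq1+(u/u_3)^6$, where $u_3^3=\beta u_2/(5I_0\kappa^2)$. We fix $u_2$ by requiring
\begin{equation}
u_3=\frac{1}{4k_e}\ .
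\label{eq:u3}
\end{equation}
The remaining parameters are $\kappa$ and $I_0$.

The history has four stages. While the CMB scales exit, $\kappa u\gg1$, so $I$ is constant and the dark photon is decoupled from the inflaton. Next $I\propto u^3$, which creates a peak at $k\sim\kappa$. Then $I\propto u^2$, which holds the dark photon energy density on a plateau far below $\dot\phi^2$. Finally $I\propto u^3$ again, so that most of the energy is supplied when $\dot\phi^2$ is large. Couplings with several stages have been used for magnetogenesis~\cite{Ferreira}.

\subsection{Evolution of the dark photon field}

For $k/a\gg m/I$, the action of the longitudinal mode does not depend on $I$~\cite{NNO}. Its share of the DM is therefore that of the minimal theory, $(m/6\,\mu{\rm eV})^{1/2}(H/10^{14}\,{\rm GeV})^2$~\cite{Graham}, and we neglect it.

A transverse mode obeys $\partial_\tau(I^2\partial_\tau A_k)+(I^2k^2+a^2m^2)A_k=0$. The mass is negligible during inflation, and the electric displacement $D\equiv I^2\partial_\tau A_k$ satisfies
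\begin{equation}
\left(\frac{D'}{I^2}\right)'+k^2\frac{D}{I^2}=0\ ,\qquad D\to I_0\sqrt{\frac k2}\,e^{iku}\quad(u\to\infty)\ ,
\label{eq:D}
\end{equation}
up to a constant phase. The scale factor does not appear, so no de Sitter approximation is needed. We solve eq.~\eqref{eq:D} for $I_1$, $I_2$ and $I$ in turn.

The problem for $I_1$ is of the P\"oschl-Teller type~\cite{PT}. With $C=\cosh\kappa u$ and $p\equiv k/\kappa$, it reads
\begin{equation}
(C^2-1)\,\partial_C^2D_1+\left(C-\frac6C\right)\partial_CD_1+p^2D_1=0\ .
\end{equation}
The series $\sum_jc_jC^{ip-2j}$ is a solution if $c_{j+1}/c_j=(j-\frac{ip}2)(j-\frac{5+ip}2)/[(j+1)(j+1-ip)]$. Hence
\begin{equation}
D_1=I_0\sqrt{\frac k2}\,(2C)^{ip}\,{}_2F_1\!\left(-\frac{ip}2,-\frac{5+ip}2;1-ip;C^{-2}\right)\ .
\label{eq:D1}
\end{equation}
Gauss's summation formula and the duplication formula give
\begin{equation}
\frac{D_1(0)}{I_0\sqrt{k/2}}=\frac{2^{ip}\,\Gamma(1-ip)\,\Gamma(\frac72)}{\Gamma(1-\frac{ip}2)\,\Gamma(\frac{7-ip}2)}=\frac{15}{(1-ip)(3-ip)(5-ip)}\ .
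\label{eq:D10}
\end{equation}

The passage to $I_2$ is a Darboux transformation~\cite{Crum}. The function $Y$ is the solution \eqref{eq:D1} continued to $k=ib$, so it decays as $e^{-bu}$ and obeys
\begin{equation}
Y'=-b^2I_1^2\int_u^\infty\frac{Y}{I_1^2}\,d\tilde u\ ,\qquad r'=2\frac{I_1'}{I_1}\,r-b\,(1-r^2)\ .
\label{eq:riccati}
\end{equation}
Following the first relation inward from large $u$ shows that $Y>0$ and $Y'<0$ everywhere, so $r>0$. For $\kappa u\ll1$ we have $I_1'/I_1=3/u$, and the decaying solution is $Y\propto e^{-z}(z^3+6z^2+15z+15)$. This gives eq.~\eqref{eq:I2}.

Now define $F=bD_1+D_1'/r$. From eqs.~\eqref{eq:D} and \eqref{eq:riccati},
\begin{equation}
\frac{F'}{I_2^2}=\frac{bD_1'-k^2rD_1}{I_1^2}\ ,\qquad
\left(\frac{F'}{I_2^2}\right)'=-k^2\,\frac{br^2D_1+rD_1'}{I_1^2}=-k^2\frac{F}{I_2^2}\ .
\end{equation}
Thus $D_2=F/(b+ik)$ is the correctly normalized solution for $I_2$. As $u\to0$ we have $r\to bu/5$ and $D_1'\to k^2uD_1(0)/5$, so $D_2(0)=(1-ip/\beta)D_1(0)$.

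Lastly, $I$ differs from $I_2$ by a relative amount $u_2^2/u^2$ for $u\gg u_2$. For $ku\ll1$, eq.~\eqref{eq:D} gives $D'/D=\mathcal O(k^2\max(u,u_3))$. Replacing $I_2$ by $I$ therefore changes $D(0)$ only at relative order $k^2u_2^2\ln(1/ku_2)$, which is negligible for our parameters. At the end of inflation,
\begin{equation}
|D_k|^2=\frac{k}{2}\,I_0^2\,T(p)\ ,\qquad T=\left(1+\frac{p^2}{\beta^2}\right)T_0\ ,\qquad T_0=\frac{225}{(1+p^2)(9+p^2)(25+p^2)}\ .
\label{eq:T}
\end{equation}
The magnetic field is smaller by a factor of order $ku_3$. Modes with $k\gtrsim1/u_2$ are amplified less than eq.~\eqref{eq:T} suggests, and the production stops at $k\sim1/u_3$.

\section{The energy density spectrum}
\label{sec:spectrum}

We need the moments $J_n=\int_0^\infty p^nT_0\,dp$ and $K_n=\int_0^\infty p^nT_0^2\,dp$. They follow from the decomposition
\begin{equation}
T_0=\frac{75}{128}\left[\frac{2}{p^2+1}-\frac{3}{p^2+9}+\frac{1}{p^2+25}\right]\ ,
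\end{equation}
and are
\begin{gather}
J_2=\frac{75\pi}{128}\simeq1.841\ ,\qquad J_3=\frac{75}{128}(25\ln5-27\ln3)\simeq6.195\ ,\qquad J_4=23J_2\ ,\notag\\
K_2=\frac{31}{120\pi}J_2^2\ ,\qquad K_4=\frac{13}{24\pi}J_2^2\ .
\label{eq:moments}
\end{gather}
We call the modes with $p<\beta$ the peak and the others the tail. Replacing $T_0$ by $T$ and cutting the integrals at $p=\beta$ changes each of these moments by less than $1\%$, so we use eq.~\eqref{eq:moments} for the peak.

Once the peak is outside the horizon, and as long as it is relativistic, its energy density is
\begin{equation}
\rho_{\gamma'}=\frac{2}{a^4}\int\frac{d^3k}{(2\pi)^3}\frac{|D_k|^2}{2I^2}=\frac{I_0^2\kappa^4J_3}{4\pi^2I^2a^4}\ .
\label{eq:rho}
\end{equation}
The tail adds a fraction $225/(\beta^2J_3)$ per logarithmic interval of $k$, less than $20\%$ in total. Its share of the particle number is only $300/(\beta^3J_2)\simeq1.6\times10^{-4}$. It ends up as a negligible amount of hot DM and dark radiation. We leave it out of the velocity dispersion, because such a tail would dominate the second moment without affecting the structure formation~\cite{Liu}.

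The evolution through the non-relativistic transition is solved in appendix~\ref{app:NR}. The final occupation number of each polarization is
\begin{equation}
\mathcal N_k=\frac{|D_k|^2}{2k}\,\Theta=\frac{I_0^2}{4}\,T\,\Theta\ ,\qquad
\Theta=\frac{2\pi\sqrt q\,e^{-\pi q}}{|\Gamma(\frac34+iq)|^2}\ ,\qquad q=\frac{k^2}{4k_*^2}\ ,
\label{eq:occupation}
\end{equation}
where $k_*\simeq580\,{\rm Mpc}^{-1}(m/10^{-18}\,{\rm eV})^{1/2}$ is the horizon scale at $H=m$. The function $\Theta$ tends to $1$ for $k\gg k_*$ and satisfies
\begin{equation}
\min\left(1,\frac{3k}{2k_*}\right)\le\Theta\le1.12\ ,\qquad\left|\frac{d\ln\Theta}{d\ln k}\right|<1\ .
\label{eq:Thetabounds}
\end{equation}

\section{Dark photon DM: constraints and results}
\label{sec:DM}

\subsection{Relic abundance}

The present density is
\begin{equation}
\rho_{\gamma',0}=2m\int\frac{d^3k}{(2\pi)^3}\,\mathcal N_k=\frac{mI_0^2\kappa^3J_2\,\eta}{4\pi^2}\ ,\qquad\eta\equiv\frac1{J_2}\int p^2T_0\Theta\,dp\ .
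\label{eq:abundance}
\end{equation}
We will have $k_*\le1.35\kappa$, so that $p_0\equiv2k_*/(3\kappa)\le0.9$. Since $T_0\le1$, eq.~\eqref{eq:Thetabounds} gives
\begin{equation}
0.967\simeq1-\frac{0.9^3}{12J_2}\le\eta\le1.12\ .
\label{eq:eta}
\end{equation}
The observed value $\Omega_ch^2=0.12$ fixes
\begin{equation}
I_0\simeq\frac{2.8\times10^{43}}{\sqrt\eta}\left(\frac{10^{-18}\,{\rm eV}}{m}\right)^{1/2}\left(\frac{10^3\,{\rm Mpc}^{-1}}{\kappa}\right)^{3/2}\ .
\label{eq:I0}
\end{equation}
For comparison, $I$ changes by about $10^{72}$ in the benchmark of ref.~\cite{NNO}.

Let $R=\rho_{\gamma'}/(3\Mpl^2H^2)$. At reheating, $\rho a^4$ of the radiation is $0.387$ times its present value, and $\Omega_rh^2=4.18\times10^{-5}$. Dividing eq.~\eqref{eq:rho} by eq.~\eqref{eq:abundance}, we find
\begin{equation}
R_e=\frac{\Omega_c}{0.387\,\Omega_r}\,\frac{J_3}{\eta J_2}\,\frac\kappa m\simeq\frac{2.5\times10^4}{\eta}\,\frac{\kappa}{m}\ .
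\label{eq:Re}
\end{equation}
The scale of inflation appears in neither $I_0$ nor $R_e$. It only sets the start of the last stage. Equations~\eqref{eq:u3} and \eqref{eq:rho} give
\begin{equation}
k_eu_2=\frac{10\pi}{64\beta}\sqrt{\frac{3R_e}{J_3}}\,\frac{\Mpl}{H_e}\ .
\label{eq:u2}
\end{equation}

\subsection{Constraints}

\subsubsection*{(i) Isocurvature mode}

We first consider the part of $\mathcal S$ that is linear in long-wavelength perturbations, using the separate-universe picture~\cite{Wands}. The part quadratic in the dark photon field is the white noise of item (ii).

\paragraph{Peaked spectra.}
Let $I$ depend on a field $\sigma$, which may or may not be the inflaton. We assume that $\sigma$ follows an attractor and that $I$ settles to $1$ before the peak re-enters the horizon. Let $\zeta_\sigma=-H\delta\sigma/\dot\sigma$, with $\delta\sigma$ evaluated on a flat slice.

A long mode of $\delta\sigma$ only shifts the local time at which the production takes place. On a slice of uniform $\sigma$ just after the peak is produced, all patches thus have the same spectrum of $D$ as a function of the physical momentum. Afterwards $D$ is conserved, whatever the behavior of $I$. The number of e-folds from this slice to a late slice of uniform density is perturbed by $\zeta-\zeta_\sigma$. On the late slice, the peak momentum is therefore rescaled as $\kappa\to\kappa\,e^{\zeta_\sigma-\zeta}$, while $I_0$, the function $T$ and the physical value of $k_*$ are unchanged. The number density is proportional to $\kappa^3\int p^2T(p)\,\Theta(\kappa p/k_*)\,dp$. For any shape $T$, eq.~\eqref{eq:Thetabounds} then gives
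\begin{equation}
\mathcal S=\nu\,(\zeta_\sigma-\zeta)\ ,\qquad\nu=3+\left\langle\frac{d\ln\Theta}{d\ln k}\right\rangle\ ,\qquad2<\nu<4\ ,
\label{eq:clock}
\end{equation}
where the average is over the particles.

In our model $\sigma=\phi$, so $\zeta_\sigma=\zeta$ and this term vanishes, as expected for a single clock~\cite{Weinberg}. For a light spectator, $\zeta_\sigma$ is independent of $\zeta$, up to corrections of the order of its energy fraction. Then
\begin{equation}
\mathcal P_{\mathcal S}=\nu^2\left(\mathcal P_\zeta+\mathcal P_{\zeta_\sigma}\right)>4\mathcal P_\zeta\simeq8\times10^{-9}\ .
\end{equation}
The {\it Planck} limits~\cite{Planck} adopted in ref.~\cite{NNO} are
\begin{equation}
\mathcal P_{\mathcal S}(0.002\,{\rm Mpc}^{-1})\lesssim0.8\times10^{-10}\ ,\qquad\mathcal P_{\mathcal S}(0.1\,{\rm Mpc}^{-1})\lesssim2.2\times10^{-9}\ .
\label{eq:Planck}
\end{equation}
A light spectator exceeds the first by two orders of magnitude, wherever the peak is placed. This term is absent from ref.~\cite{NNO}, where $\sigma$ was treated as homogeneous.

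\paragraph{Condensates.}
Suppose instead that the DM comes from a homogeneous electric field, which is the configuration amplified by a decreasing $I$. Take a slice of uniform density after $I$ and $\zeta$ have reached their final values but while $H\gg m$. Choose coordinates on it such that the scalar part of the metric is $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$. The displacement $D^i$ is a vector density. Up to corrections of order $m^2/H^2$,
\begin{equation}
\partial_iD^i=0\ ,\qquad\rho_{\gamma'}=\frac{\gamma_{ij}D^iD^j}{2\det\gamma}=\frac{\bm D^2}{2a^4}\,e^{-4\zeta}\ .
\end{equation}
The later evolution is linear and is the same in every patch. The final ratio of particle number to entropy is thus proportional to this $\rho_{\gamma'}$, and
\begin{equation}
\mathcal S_{\bm k}=-4\zeta_{\bm k}+\frac{2\bm D\cdot\delta\bm D_{\bm k}}{\bm D^2}\ ,\qquad\bm k\cdot\delta\bm D_{\bm k}=0\ .
\label{eq:condensate}
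\end{equation}
For $\bm k\parallel\bm D$, Gauss's law removes the second term, and $\mathcal S=-4\zeta$ regardless of the earlier dynamics.

For other directions we work to first order in $\bm D$. Isotropy and transversality restrict the part of $\delta D^i$ correlated with $\zeta$ to $\alpha(\delta^{ij}-\hat k^i\hat k^j)D^j\zeta$, with some coefficient $\alpha(k)$. Uncorrelated parts, including tensor modes, only add power. Averaging over the angle $\theta$ between $\bm k$ and $\bm D$, we obtain
\begin{equation}
\frac{\langle\mathcal P_{\mathcal S}\rangle}{\mathcal P_\zeta}\ge\left\langle(4-2\alpha\sin^2\theta)^2\right\rangle=16-\frac{32}{3}\alpha+\frac{32}{15}\alpha^2\ge\frac83\ .
\label{eq:83}
\end{equation}
By eq.~\eqref{eq:Planck}, the condensate of a single Abelian field can make up at most about a tenth of the DM.

A curvaton $\chi$ does not couple to the vector, so $\alpha=0$ and the correlated part is $\mathcal S=-4\zeta$ in all directions. This can be checked against ref.~\cite{Kitajima}. Equations (10) and (11) of that paper give $\rho_{\gamma'}/s\propto\chi^{-8/3}$, and a dominant curvaton has $\zeta=2\delta\chi/(3\chi)$, so that $\mathcal S=-4\zeta$. The term does not appear in the isocurvature estimate made there. It arises because a vector redshifts as $a^{-4}$ before it oscillates, whereas a misaligned scalar keeps a constant density.

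\subsubsection*{(ii) White noise and free streaming}

Linear evolution from the vacuum puts each pair of modes $(\bm k,-\bm k)$ in a two-mode squeezed state. The two modes contain equal numbers of particles, each with variance $\mathcal N_k(\mathcal N_k+1)\simeq\mathcal N_k^2$. The total number $N_{\rm tot}$ in a volume $V$ therefore has variance $2\sum\mathcal N_k^2$, summed over $\bm k$ and the two polarizations. Let $f\propto\mathcal N_k$ be normalized by $\int f\,d^3k=1$. The density power spectrum at small wavenumber and the present velocity dispersion are
\begin{equation}
\Pwn=V\frac{{\rm Var}\,N_{\rm tot}}{\langle N_{\rm tot}\rangle^2}=(2\pi)^3\int f^2\,d^3k\ ,\qquad v=\frac{\krms}{m}\ ,\qquad\krms^2=\int k^2f\,d^3k\ .
\label{eq:Pv}
\end{equation}
For $\Theta=1$, eq.~\eqref{eq:moments} gives $\Pwn=31\pi/(60\kappa^3)$ and $\krms=\sqrt{23}\,\kappa$. By eqs.~\eqref{eq:Thetabounds} and \eqref{eq:eta}, including $\Theta$ increases $f$ at any point by a factor of at most $1.12/0.967$. Hence
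\begin{equation}
\Pwn\le\frac{2.2}{\kappa^3}\ ,\qquad\krms\le5.2\,\kappa\ .
\label{eq:modelPv}
\end{equation}

We represent the small-scale data by two conditions,
\begin{equation}
v\le v_{\max}\ ,\qquad\Pwn\le P_{\max}\ .
\label{eq:criteria}
\end{equation}
We take $v_{\max}=1.3\times10^{-8}$, the dispersion of a thermal relic at the Lyman-$\alpha$ limit of $5.7\,$keV~\cite{Irsic}. For $P_{\max}$ we use two values. One is $2\pi^2/(10^3\,{\rm Mpc}^{-1})^3=2\times10^{-8}\,{\rm Mpc}^3$, as in ref.~\cite{Amin}. The stricter one is $1.8\times10^{-9}\,{\rm Mpc}^3$, the shot noise of point masses at the Lyman-$\alpha$ limit of $60M_\odot$~\cite{Murgia}.

Either value gives $\mathcal P_{\mathcal S}=k^3\Pwn/(2\pi^2)\lesssim10^{-12}$ for $k\le0.1\,{\rm Mpc}^{-1}$, well within eq.~\eqref{eq:Planck}. The velocity condition ensures that the dark photon is non-relativistic from $a\sim10^{-8}$, long before equality. We satisfy it by choosing
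\begin{equation}
\kappa=\frac{mv_{\max}}{5.2}\simeq390\,{\rm Mpc}^{-1}\left(\frac{m}{10^{-18}\,{\rm eV}}\right)\ ,\qquad\text{so that}\qquad R_e\le6.5\times10^{-5}\ .
\label{eq:family}
\end{equation}

\subsubsection*{(iii) Backreaction}

The electric field exerts a force $2(\partial_\phi I/I)\rho_{\gamma'}$ on the inflaton. Its ratio to the Hubble friction is
\begin{equation}
R_b=\frac23|n|B\ ,\qquad n\equiv\frac{d\ln I}{dN}\ ,\qquad B\equiv\frac{\rho_{\gamma'}}{\dot\phi^2}\ .
\end{equation}
Until the peak is outside the horizon, the excited modes carry an energy density of order $H^4\ll\dot\phi^2$. For $u_2\ll u\ll1/\kappa$ we use eqs.~\eqref{eq:I2} and \eqref{eq:rho} with $au\simeq1/H$. Since $H^2/\epsilon$ decreases with time,
\begin{equation}
B\le\frac{\beta^2J_3}{25}\,\frac{H^2}{8\pi^2\epsilon\Mpl^2}\le\frac{\beta^2J_3}{25}\,\mathcal P_\zeta\simeq5.2\times10^{-6}\ .
\label{eq:Bplateau}
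\end{equation}

For $u\ll u_2$ we set $w=u/u_3$, so that $\rho_{\gamma'}=3\Mpl^2H_e^2R_e(a_e/a)^4/(1+w^6)$. The conditions \eqref{eq:assume} and $u=\int_a^{a_e}d\tilde a/(\tilde a^2H)$ imply $a_e/a\le1+w/2$ and $\dot\phi^2\ge2\Mpl^2H_e^2(a/a_e)^2$. Therefore
\begin{equation}
B\le\frac32R_e\,\frac{(1+w/2)^6}{1+w^6}\le\frac32\left(1+2^{-6/5}\right)^5R_e<9.2R_e\ ,\qquad
|n|\le\frac{12w^5(1+w/2)}{1+w^6}<13\ ,
\label{eq:Bfinal}
\end{equation}
where we used H\"older's inequality. Around $u=u_2$, the density is at most twice that given by the limiting forms. Including the tail, we conclude that $B<10^{-3}$ and $R_b<10^{-2}$ at all times.

\subsubsection*{(iv) Sourced curvature perturbation}

The electric energy density has fluctuations of order one at $k\sim\kappa$, and even a small backreaction turns them into curvature perturbations~\cite{Barnaby}. Define
\begin{equation}
\delta_E=\frac{\bm E^2}{\langle\bm E^2\rangle}-1\ ,\qquad Q_{ij}=\frac{E_iE_j-\frac13\delta_{ij}\bm E^2}{\langle\bm E^2\rangle}\ .
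\end{equation}
In appendix~\ref{app:zeta} we obtain
\begin{equation}
\zeta_s=Z\,\delta_E+3\mathcal R\,\hat k_i\hat k_jQ_{ij}\ ,\qquad Z\lesssim1.1\times10^{-3}\ ,\qquad\mathcal R\lesssim2.8\times10^{-3}\ .
\label{eq:zetas}
\end{equation}
The first term comes from the force on the inflaton. The second comes from the anisotropic stress, which keeps acting through the radiation era. The same appendix gives
\begin{equation}
\langle\zeta_s^2\rangle^{1/2}\le\sqrt{\frac23}\,Z+\sqrt{\frac53}\,\mathcal R\lesssim4.5\times10^{-3}\ ,\qquad
\mathcal P_{\zeta_s}\lesssim2\times10^{-7}\left(\frac k\kappa\right)^3\quad(k\ll\kappa)\ .
\label{eq:zetavar}
\end{equation}
The sourced spectrum is negligible on CMB scales, and it is small compared with the vacuum spectrum on Lyman-$\alpha$ scales.

Its peak produces a distortion $\mu\simeq2.2\int\mathcal P_{\zeta_s}W\,d\ln k$, with a window $W\le\exp(-k/5400\,{\rm Mpc}^{-1})$~\cite{Chluba}. Setting $W=1$, we find $\mu\lesssim4.5\times10^{-5}$ for $H_e=10^{13}\,$GeV and $\mu\lesssim3\times10^{-5}$ for $H_e=10^3\,$GeV. These overestimates are already below the FIRAS limit of $9\times10^{-5}$~\cite{Fixsen} and its revised value of $4.7\times10^{-5}$~\cite{Bianchini}.

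\subsection{Results}
\label{sec:results}

With $\kappa$ given by eq.~\eqref{eq:family} and $I_0$ by eq.~\eqref{eq:I0}, the only condition left is $2.2/\kappa^3\le P_{\max}$. The model therefore accounts for all the DM and satisfies the constraints (i)--(iv) for
\begin{equation}
m\ge\frac{6.8}{v_{\max}P_{\max}^{1/3}}\ .
\label{eq:reach}
\end{equation}

We check the hierarchies used on the way. For both values of $P_{\max}$, eq.~\eqref{eq:reach} implies $k_*\le1.35\kappa$. Equations~\eqref{eq:ke} and \eqref{eq:u2} give
\begin{equation}
\frac{u_2}{u_3}\simeq26\left(\frac{10^{13}\,{\rm GeV}}{H_e}\right)\ ,\qquad
bu_2\simeq6\times10^{-3}\left(\frac{m}{10^{-18}\,{\rm eV}}\right)\left(\frac{10^3\,{\rm GeV}}{H_e}\right)^{3/2}\ .
\end{equation}
The requirement $u_3\ll u_2\ll1/b$ thus holds at the lowest masses for all $H_e$ from $10^3$ to $10^{13}\,$GeV. For $H_e\gtrsim10^{11}\,$GeV it holds for every mass up to $1\,\mu$eV.

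We next show that eq.~\eqref{eq:reach} is close to the best possible. Equation~\eqref{eq:Pv} holds for any kinetic function and any inflationary history, provided that the transverse modes evolve linearly from the vacuum. Let $g(k)=\max(0,1-k^2/k_0^2)$ with $k_0^2=7\krms^2/3$. Since $f\ge0$,
\begin{equation}
\int fg\,d^3k\ge1-\frac{\krms^2}{k_0^2}=\frac47\ ,\qquad\int g^2\,d^3k=\frac{32\pi}{105}k_0^3\ .
\end{equation}
The Cauchy-Schwarz inequality gives $\int f^2d^3k\ge15/(14\pi k_0^3)$, that is,
\begin{equation}
\Pwn\,\krms^3\ge\frac{60\pi^2}{7}\left(\frac37\right)^{3/2}\simeq23.7\ ,
\end{equation}
with equality for $f\propto g$. This extremal shape is known in statistics as the Epanechnikov kernel~\cite{Epan}. The conditions \eqref{eq:criteria} therefore require
\begin{equation}
m\ge\frac{2.87}{v_{\max}P_{\max}^{1/3}}\ .
\label{eq:floor}
\end{equation}
This is the argument of ref.~\cite{Amin}, optimized over all spectra. The ratio of eq.~\eqref{eq:reach} to eq.~\eqref{eq:floor} is below $2.4$, and tighter data would raise both by the same factor. The values are listed in table~\ref{tab}.

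\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
$P_{\max}\ [{\rm Mpc}^3]$ & bound \eqref{eq:floor} [eV] & our model \eqref{eq:reach} [eV] & $\kappa\ [{\rm Mpc}^{-1}]$\\
\hline
$2\times10^{-8}$ & $5.2\times10^{-19}$ & $1.2\times10^{-18}$ & $480$\\
$1.8\times10^{-9}$ & $1.2\times10^{-18}$ & $2.7\times10^{-18}$ & $1070$\\
\hline
\end{tabular}
\caption{The lowest mass allowed for any spectrum and the mass reached by the model, for $v_{\max}=1.3\times10^{-8}$.}
\label{tab}
\end{table}

Other states of the field do not help much. A condensate is limited to a small fraction of the DM by eq.~\eqref{eq:83}. For a general homogeneous Gaussian state of zero mean with up to three polarizations, ${\rm Var}\,N_{\rm tot}\ge\sum\mathcal N_k^2$. Then $\Pwn$ is at least one third of eq.~\eqref{eq:Pv}, and the bound \eqref{eq:floor} is relaxed by at most $3^{1/3}$. This also covers the longitudinal production of refs.~\cite{LaRosa,Khan}.

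Three qualifications are in order. First, the conditions \eqref{eq:criteria} compress the data into two numbers. A joint fit of both effects to the Lyman-$\alpha$ forest could shift the entries of table~\ref{tab} by factors of order one. Second, the function \eqref{eq:profile} is designed for the purpose, and we have not derived it from an ultraviolet theory. Third, black hole superradiance gives separate constraints that do not depend on the production. It disfavors $5\times10^{-14}\lesssim m/{\rm eV}\lesssim2\times10^{-11}$ and, with less confidence, $6\times10^{-20}\lesssim m/{\rm eV}\lesssim2\times10^{-17}$~\cite{Baryakhtar}. Our lowest masses fall in the second interval. The model also covers the whole gap between the two intervals, which lies below the range of ref.~\cite{NNO}.

\section{Generation of tensor modes}
\label{sec:GW}

The transverse-traceless (TT) part of the anisotropic stress sources gravitational waves. We write $\gamma_{ij}=a^2(\delta_{ij}+h_{ij})$. At horizon entry, eq.~\eqref{eq:xi} gives
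\begin{equation}
h_{ij}=-12\,\mathcal R\,Q_{ij}^{\rm TT}\ ,\qquad\mathcal R\simeq\int R\,dN\ .
\end{equation}
Inflation contributes less than $2R_e$ to $\mathcal R$, while the radiation era contributes up to about $40R_e$. In our model the signal is thus generated mainly after inflation, as for the passive mode of a primordial magnetic field~\cite{Shaw}.

Let $f_E(\bm q)\propto qT_0(q/\kappa)$ be the normalized distribution of the electric energy. Wick's theorem gives
\begin{equation}
\mathcal P_h(k)=144\,\mathcal R^2\,\pi k^3\int d^3q\,f_E(\bm q)f_E(\bm k-\bm q)\,(1+\gamma_1^2)(1+\gamma_2^2)\ ,
\end{equation}
where $\gamma_1$ and $\gamma_2$ are the cosines of the angles that $\bm q$ and $\bm k-\bm q$ make with $\bm k$. For $k\ll\kappa$ the angular factor averages to $28/15$, and
\begin{equation}
\mathcal P_h=\frac{336}{5}\frac{K_4}{J_3^2}\,\mathcal R^2\left(\frac k\kappa\right)^3\simeq1.0\,\mathcal R^2\left(\frac k\kappa\right)^3\ .
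\end{equation}
The spectrum peaks at several times $\kappa$. The present energy density is $\Omega_{\rm GW}=c_g\Omega_r\mathcal P_h/24$, where $0.39\le c_g\le1$ accounts for the entropy released after horizon entry. The angular factor lies between $1$ and $4$. Neglecting the logarithmic dependence of $\mathcal R$ on $k$, we obtain
\begin{equation}
\frac32\,c_g\Omega_r\mathcal R^2\le\int\Omega_{\rm GW}\,d\ln k\le6\,c_g\Omega_r\mathcal R^2\ .
\end{equation}
For the choice \eqref{eq:family}, the integral of $\Omega_{\rm GW}h^2$ is of order $10^{-10}$ to $10^{-9}$, and $\kappa/2\pi\simeq0.6\,{\rm nHz}\,(m/10^{-15}\,{\rm eV})$. Masses of $10^{-15}$--$10^{-14}\,$eV, inside the gap between the superradiance constraints, thus place the peak in the band of pulsar timing arrays. A smaller $\kappa$ at fixed mass reduces the signal as $(\kappa/m)^2$.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a solvable model in which the inflaton alone produces the dark photon DM from the vacuum. It reaches $m\simeq(1$--$3)\times10^{-18}\,$eV for Hubble scales spanning ten orders of magnitude. The kinetic function creates the peak early, with little energy, and supplies the energy late, when the inflaton moves fast. This keeps the backreaction small without restricting the mass.

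For a single Abelian field with a constant mass and a decreasing kinetic function, little room for improvement remains in the linear regime. A light spectator or a dominant condensate generates an isocurvature perturbation larger than $\zeta$, and any spectrum produced from the vacuum obeys eq.~\eqref{eq:floor}, which the model approaches within a factor of $2.4$. Our arguments do not cover several vector fields, non-Abelian fields, or interactions that change the electric flux.

Near the lowest mass, the model predicts white noise and free streaming close to their present limits, together with a $\mu$ distortion. A recent Lyman-$\alpha$ analysis reports a preference for nonzero white noise~\cite{Garcia}, so a direct fit of the spectrum \eqref{eq:occupation} to those data would be worthwhile.

\appendix

\section{The non-relativistic transition}
\label{app:NR}

In the radiation era, $a=H_0\sqrt{\Omega_r}\,\tau$ and $am=k_*^2\tau$, with $k_*^2=mH_0\sqrt{\Omega_r}$. We neglect the $9\%$ change of $a^2H$ at electron-positron annihilation, which enters the number density only through $\Theta$. The end of inflation is at $\tau\simeq0$ on the time scales $1/k$ and $1/k_*$. The mode function obeys
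\begin{equation}
\partial_\tau^2A_k+(k^2+k_*^4\tau^2)A_k=0\ ,\qquad A_k(0)=0\ ,\qquad\partial_\tau A_k(0)=D_k\ .
\end{equation}
The solution and its late-time form are
\begin{align}
A_k&=D_k\,\tau\,e^{-ik_*^2\tau^2/2}\,{}_1F_1\!\left(\tfrac34+iq;\tfrac32;ik_*^2\tau^2\right)\notag\\
&\to\frac{\sqrt\pi\,e^{-\pi q/2}D_k}{|\Gamma(\frac34+iq)|\,k_*^{3/2}\,\tau^{1/2}}\cos\left(\tfrac12k_*^2\tau^2+2q\ln k_*\tau+{\rm const}\right)\ .
\end{align}
The occupation number is half the frequency $k_*^2\tau$ times the squared amplitude, which gives eq.~\eqref{eq:occupation}.

In terms of the digamma function $\psi$,
\begin{equation}
\frac{d\ln\Theta}{d\ln k}=1-2\pi q+4q\,{\rm Im}\,\psi(\tfrac34+iq)\ ,\qquad{\rm Im}\,\psi(x+iq)=\sum_{j=0}^\infty\frac{q}{(j+x)^2+q^2}\ .
\end{equation}
The sum decreases with $x$. It equals $\frac\pi2\tanh\pi q<\frac\pi2$ at $x=\frac12$, and $\frac\pi2\coth\pi q-\frac1{2q}>\frac\pi2-\frac1{2q}$ at $x=1$. This proves $|d\ln\Theta/d\ln k|<1$.

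Values of $\Theta$ follow from $|\Gamma(\frac34+iq)|^{-2}=\Gamma(\frac34)^{-2}\prod_{j\ge0}[1+q^2/(j+\frac34)^2]$. At $k/k_*=\frac12,\frac23,1,\sqrt2,2$ they are $0.87$, $1.015$, $1.11$, $1.07$, $1.02$. The maximum, $1.11$, is near $k=k_*$, and beyond it $\Theta$ falls to $1$ as $1+k_*^4/(4k^4)$. Below $k=2k_*/3$, the slope bound shows that $\Theta/k$ is decreasing, so $\Theta\ge3k/(2k_*)$ there. This gives the first part of eq.~\eqref{eq:Thetabounds}.

\section{Curvature perturbation sourced by the dark photon}
\label{app:zeta}

We work on super-horizon scales and to first order in $\rho_{\gamma'}$. Both $\delta_E$ and $Q_{ij}$ are then constant in time.

\subsubsection*{Force on the inflaton}

We use $\phi$ as the time variable in each patch. With $X=\dot\phi^2/2$,
\begin{equation}
\frac{dX}{d\phi}+3H\dot\phi+\partial_\phi U=2\frac{\partial_\phi I}{I}\rho_{\gamma'}\ ,\qquad3\Mpl^2H^2=X+U+\rho_{\gamma'}\ .
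\end{equation}
Perturbing these equations and $N=\int(H/\dot\phi)\,d\phi$ at fixed $\phi$ gives
\begin{equation}
\frac{d\,\delta X}{dN}+(3+\epsilon)\delta X=-(2|n|+\epsilon)\,\delta\rho_{\gamma'}\ ,\qquad
\delta N=\int\frac{dN}{\dot\phi^2}\left[\frac\epsilon3\,\delta\rho_{\gamma'}-\left(1-\frac\epsilon3\right)\delta X\right]\ .
\end{equation}
No slow-roll approximation has been made. Through $\delta X$, the source at a time $N_1$ enters $\delta N$ with the weight
\begin{equation}
\int_{N_1}^{N_e}dN\,\frac{1-\epsilon/3}{\dot\phi^2}\,e^{-\int_{N_1}^N(3+\epsilon)}\le\frac1{\dot\phi^2(N_1)}\int_{N_1}^{N_e}dN\left(1-\frac\epsilon3\right)e^{-\int_{N_1}^N(3-\epsilon)}\le\frac{1}{3\dot\phi^2(N_1)}\ ,
\end{equation}
where we used $\dot\phi^2\propto\epsilon H^2$ and $d\epsilon/dN\ge0$. Hence $\delta N=Z\delta_E$ with
\begin{equation}
Z\le\frac23\int(|n|+\epsilon)B\,dN\ .
\end{equation}

The plateau has $|n|\simeq2$ and lasts less than $42$ e-folds, so by eq.~\eqref{eq:Bplateau} it contributes at most $3\times10^{-4}$. In the last stage we use eq.~\eqref{eq:Bfinal} and $|dN|\le|dw|/2$:
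\begin{align}
\int|n|B\,dN&\le\frac34R_e\int_0^{u_2/u_3}\frac{(1+w/2)^6\,6w^5}{(1+w^6)^2}\,dw\le\frac34R_e\left[15.9+\frac{3}{32}\ln\frac{u_2}{u_3}\right]<14R_e\ ,\\
\int\epsilon B\,dN&\le\frac34R_e\int_0^\infty\frac{(1+w/2)^4}{1+w^6}\,dw<2.6R_e\ .
\label{eq:epsB}
\end{align}
The integrals are done term by term with Euler's beta integral, and $\ln(u_2/u_3)<27$. Passing from the slice $\phi=\phi_e$ to one of uniform density adds a term of order $R_e$. With $R_e\le6.5\times10^{-5}$, the total is $Z\lesssim1.1\times10^{-3}$.

\subsubsection*{Anisotropic stress}

We write the local spatial metric as $a^2(e^{2\xi})_{ij}$, with $\xi_{ij}$ traceless. The traceless stress of the electric field is $-2\rho_{\gamma'}Q_{ij}$, and the Einstein equations give
\begin{equation}
\frac{d^2\xi_{ij}}{dN^2}+(3-\epsilon)\frac{d\xi_{ij}}{dN}=-6RQ_{ij}\ ,\qquad\text{so that}\qquad\xi_{ij}=-6\mathcal R\,Q_{ij}\ ,\qquad\mathcal R\le\int R\,dN\ .
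\label{eq:xi}
\end{equation}
The inequality follows from $\epsilon\le2$ and is nearly saturated in the radiation era. The scalar part of $\xi_{ij}$ contributes $-\frac12\hat k_i\hat k_j\xi_{ij}$ to $\zeta$. This is the second term of eq.~\eqref{eq:zetas}, and it agrees with the passive mode of ref.~\cite{Shaw}.

The growth ends at horizon entry or, if that is later, at neutrino decoupling, $T\simeq1\,$MeV. Neutrinos then compensate the stress, and the remainder is equivalent to less than one e-fold~\cite{Shaw}. Since $R=2\epsilon B/3$, eq.~\eqref{eq:epsB} bounds the contribution of inflation by $1.7R_e$. From reheating to $T=100\,$MeV there are $38.4+\frac12\ln(H_e/10^{13}\,{\rm GeV})$ e-folds with $R\le R_e$. During the remaining $5.8$ e-folds, entropy release has reduced $R$ to at most $0.55R_e$. Thus
\begin{equation}
\mathcal R\lesssim\left[43.3+\frac12\ln\frac{H_e}{10^{13}\,{\rm GeV}}\right]R_e\lesssim2.8\times10^{-3}\ .
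\end{equation}

\subsubsection*{Variances}

For a symmetric matrix $M$, Wick's theorem gives the variance of $M_{ij}E_iE_j/\langle\bm E^2\rangle$ as $\frac12\langle{\rm tr}(MP_1MP_2)\rangle$. Here $P_{1,2}$ are the transverse projectors of two momenta $\bm q_{1,2}$, drawn independently from $f_E$, and $\bm k=\bm q_1+\bm q_2$. The cosine $c=\hat{\bm q}_1\cdot\hat{\bm q}_2$ is uniformly distributed.

For $M=1$ the trace is $1+c^2$, so $\langle\delta_E^2\rangle=2/3$. For $M=\hat k\hat k-\frac13$ it is
\begin{equation}
\frac49-\frac{\gamma_1^2+\gamma_2^2}{3}+\left(\gamma_1\gamma_2-\frac c3\right)^2=\frac{1+c^2}{9}+\frac23cy+y^2\ ,\qquad y\equiv\frac{q_1q_2(1-c^2)}{k^2}\ ,
\label{eq:kernel}
\end{equation}
with $\gamma_i=\hat{\bm k}\cdot\hat{\bm q}_i$. Since $k^2\ge2q_1q_2(1+c)$, we have $0\le y\le(1-c)/2$. The expression is convex in $y$, so it is at most $(1+c^2)/9+(1-c)(3+c)/12$, whose average is $10/27$. The variance of $\hat k_i\hat k_jQ_{ij}$ is therefore at most $5/27$. The triangle inequality then gives the first part of eq.~\eqref{eq:zetavar}.

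For $k\ll\kappa$ we have $c=-1$. The trace \eqref{eq:kernel} then averages over directions to $14/45$, and the cross term with $\delta_E$ averages to zero. Hence
\begin{equation}
\mathcal P_{\zeta_s}=\left(Z^2+\frac75\mathcal R^2\right)\frac{K_4}{J_3^2}\left(\frac k\kappa\right)^3\ ,
\end{equation}
which gives the second part.

\begin{thebibliography}{99}
\bibitem{Caputo} A.~Caputo and R.~Essig, arXiv:2603.08430.
\bibitem{Dalal} N.~Dalal and A.~Kravtsov, arXiv:2203.05750.
\bibitem{Amin} M.~A.~Amin and M.~Mirbabayi, arXiv:2211.09775.
\bibitem{Graham} P.~W.~Graham, J.~Mardon and S.~Rajendran, arXiv:1504.02102.
\bibitem{Agrawal} P.~Agrawal, N.~Kitajima, M.~Reece, T.~Sekiguchi and F.~Takahashi, arXiv:1810.07188.
\bibitem{Dror} J.~A.~Dror, K.~Harigaya and V.~Narayan, arXiv:1810.07195.
\bibitem{Co} R.~T.~Co, A.~Pierce, Z.~Zhang and Y.~Zhao, arXiv:1810.07196.
\bibitem{Adshead} P.~Adshead, K.~D.~Lozanov and Z.~J.~Weiner, arXiv:2301.07718.
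\bibitem{Fujita} T.~Fujita, K.~Murai, K.~Nakayama and W.~Yin, arXiv:2312.06889.
\bibitem{LaRosa} M.~La Rosa and G.~Tasinato, arXiv:2508.16455.
\bibitem{Khan} I.~Khan et al., arXiv:2609.02970.
\bibitem{Ratra} B.~Ratra, Astrophys.\ J.\ Lett.\ {\bf 391} (1992) L1.
\bibitem{Nakayama19} K.~Nakayama, arXiv:1907.06243.
\bibitem{NNW} Y.~Nakai, R.~Namba and Z.~Wang, arXiv:2004.10743.
\bibitem{Nakayama20} K.~Nakayama, arXiv:2004.10036.
\bibitem{Chen} C.-B.~Chen, arXiv:2607.14267.
\bibitem{NNO} Y.~Nakai, R.~Namba and I.~Obata, arXiv:2212.11516.
\bibitem{Kitajima} N.~Kitajima and K.~Nakayama, arXiv:2303.04287.
\bibitem{Ferreira} R.~J.~Z.~Ferreira, R.~K.~Jain and M.~S.~Sloth, arXiv:1305.7151.
\bibitem{PT} G.~P\"oschl and E.~Teller, Z.\ Phys.\ {\bf 83} (1933) 143.
\bibitem{Crum} M.~M.~Crum, Quart.\ J.\ Math.\ {\bf 6} (1955) 121.
\bibitem{Liu} R.~Liu, W.~Hu and H.~Xiao, arXiv:2406.12970.
\bibitem{Wands} D.~Wands, K.~A.~Malik, D.~H.~Lyth and A.~R.~Liddle, arXiv:astro-ph/0003278.
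\bibitem{Weinberg} S.~Weinberg, arXiv:astro-ph/0401313.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{Irsic} V.~Ir\v{s}i\v{c} et al., arXiv:2309.04533.
\bibitem{Murgia} R.~Murgia, G.~Scelfo, M.~Viel and A.~Raccanelli, arXiv:1903.10509.
\bibitem{Barnaby} N.~Barnaby, R.~Namba and M.~Peloso, arXiv:1202.1469.
\bibitem{Chluba} J.~Chluba, A.~L.~Erickcek and I.~Ben-Dayan, arXiv:1203.2681.
\bibitem{Fixsen} D.~J.~Fixsen et al., Astrophys.\ J.\ {\bf 473} (1996) 576.
\bibitem{Bianchini} F.~Bianchini and G.~Fabbian, arXiv:2206.02762.
\bibitem{Epan} V.~A.~Epanechnikov, Theory Probab.\ Appl.\ {\bf 14} (1969) 153.
\bibitem{Baryakhtar} M.~Baryakhtar, R.~Lasenby and M.~Teo, arXiv:1704.05081.
\bibitem{Shaw} J.~R.~Shaw and A.~Lewis, arXiv:0911.2714.
\bibitem{Garcia} O.~Garcia-Gallego, V.~Ir\v{s}i\v{c}, M.~Viel, M.~G.~Haehnelt and J.~S.~Bolton, arXiv:2603.04401.
\end{thebibliography}

\end{document}
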